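\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\er{{\mathbb R}}
\def\ind{{\mathbf 1}}

\newtheorem{lem}{Lemma}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{Weak moments and deviations of norms of log-concave vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We bound the $p$-th centered moment of an arbitrary norm of a log-concave random vector by an explicit
integral of its weak moments, with a universal constant. This confirms the conjecture of Lata{\l}a and
Wojtaszczyk on concentration of norms when the weak moments grow at most like $p^{\alpha}$ with $\alpha<1/2$,
and up to a dimension-free logarithmic factor when $\alpha=1/2$. The general case remains open.
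We also show that the $p$-th moment of the norm is at most $m+\sigma+C\sqrt{m\sigma}$, where $m$ is the first
moment and $\sigma$ is the weak $p$-th moment, and that the last term cannot be improved. Finally, we compare
weak and strong moments of all norms under heavy-tailed convex measures.
\end{abstract}

\section{Introduction and Main Results}

A random vector $X$ in a finite dimensional normed space $(F,\|\ \|)$ is log-concave if
\[
\Pr(X\in\lambda K+(1-\lambda)L)\geq \Pr(X\in K)^{\lambda}\Pr(X\in L)^{1-\lambda}
\]
for all nonempty compact sets $K,L$ and all $\lambda\in[0,1]$. Equivalently \cite{Bo2}, $X$ has a density
$e^{-V}$ with $V$ convex on the affine hull of its support. We refer to \cite{BGVV} for the general theory.
The first moment of the norm and the weak moments are denoted by
\[
m_X:=\Ex\|X\|,\qquad
\sigma_X(p):=\sup_{\varphi\in F^*,\|\varphi\|_*\leq 1}(\Ex|\varphi(X)|^p)^{1/p}.
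\]
Throughout, $c,C,C_1,\ldots$ are positive absolute constants.

Paouris \cite{Pa} proved that the $p$-th moment of a Euclidean norm of $X$ is at most $C(m_X+\sigma_X(p))$.
Lata{\l}a \cite{La} conjectured the same for all norms, and Lata{\l}a and Strzelecka \cite{LS} obtained it for
subspaces of $\ell_r$, with a constant proportional to $r$. The conjecture was recently settled by Zhang
\cite{Zh}, who showed that
\begin{equation}
\label{eq:Zhang}
(\Ex\|X\|^p)^{1/p}\leq m_X+(2+2e)\sigma_X(p)\quad\mbox{ for }p\geq 1.
\end{equation}

For Gaussian vectors more is true. Weak moments control the deviations of the norm from its mean, and the
constant in front of $\sigma_X(p)$ may be taken equal to one, up to lower order terms. We ask how much of
this survives for log-concave vectors. The first property is the subject of the following conjecture of
Lata{\l}a and Wojtaszczyk \cite[Conjecture 3]{LW}, posed there for symmetric vectors.

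\begin{conj}
\label{conj:LW}
For every log-concave vector $X$ in a finite dimensional normed space,
\[
\left(\Ex\big|\|X\|-m_X\big|^p\right)^{1/p}\leq C\sigma_X(p)\quad\mbox{ for }p\geq 1.
\]
\end{conj}

The solution of the Kannan--Lov\'asz--Simonovits conjecture (see \cite{BKL}) bounds the left-hand side by
$Cp\sigma_X(2)$, which settles the case of bounded $p$. The logarithmic Sobolev inequality of \cite{OA} gives
Gaussian concentration when all linear functionals of $X$ are subgaussian with respect to a Euclidean
structure. The Laplace transform estimate in \cite{Zh} bounds the upper deviations of an arbitrary norm by
$C(\sigma_X(p)+\sqrt{m_X\sigma_X(p)})$.

We do not prove Conjecture \ref{conj:LW} in full. Our main result is a two-sided deviation bound, valid in
every norm, which uses only the weak moments of that norm.

\begin{thm}
\label{thm:conc}
Let $X$ be a log-concave vector in a finite dimensional normed space $F$ and let $f\colon F\to\er$ be convex
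and $1$-Lipschitz. Then for $p\geq 1$,
\[
(\Ex|f(X)-\Ex f(X)|^p)^{1/p}\leq C\Phi_X(p),
\]
where
\[
\Phi_X(p):=\sigma_X(p)+\sqrt{p}\int_p^\infty\frac{\min\{\sigma_X(q),m_X\}}{q^{3/2}}\,dq.
\]
\end{thm}

\begin{rem}
\label{rem:growth}
Fix $p$, write $\sigma=\sigma_X(p)$ and $m=m_X$, and suppose that $\sigma_X(q)\leq A(q/p)^{\alpha}\sigma$ for all
$q\geq p$. If $m\geq\sigma$, split the integral at $q=p(m/\sigma)^{1/\alpha}$. If $m\leq\sigma$, then
$\Phi_X(p)\leq 3\sigma$. In both cases
\begin{equation}
\label{eq:growth}
\Phi_X(p)\leq C(A,\alpha)\cdot
\begin{cases}
\sigma&\mbox{ if }0<\alpha<1/2,\\
\sigma\log(e+m/\sigma)&\mbox{ if }\alpha=1/2,\\
\sigma+\sigma^{1/(2\alpha)}m^{1-1/(2\alpha)}&\mbox{ if }1/2<\alpha\leq 1.
\end{cases}
\end{equation}
Thus Conjecture \ref{conj:LW} holds in the first case, with a constant depending on $A$ and $\alpha$, and up to
a logarithm in the second. Nothing is assumed about functionals outside the dual unit ball. The assumption
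always holds with $\alpha=1$ and $A=C$.
\end{rem}

We turn to the second Gaussian property. Zhang \cite{Zh} observed that the constant $2+2e$ in
\eqref{eq:Zhang} cannot be replaced by one. He also proved that $\Pr(\|X\|>t)$ is at most
$\sup_{\|\varphi\|_*\leq 1}\Pr(\varphi(X)>t/8)$ for $t\geq 16m_X$. The next theorem removes both constants at the
cost of a mixed term.

\begin{thm}
\label{thm:one}
Let $X$ be a log-concave vector in a finite dimensional normed space. Then
\begin{equation}
\label{eq:tail}
\Pr\left(\|X\|>\left(\sqrt{t}+8\sqrt{m_X}\right)^2\right)\leq\sup_{\|\varphi\|_*\leq 1}\Pr(\varphi(X)>t)
\quad\mbox{ for }t\geq 0,
\end{equation}
and
\begin{equation}
\label{eq:one}
(\Ex\|X\|^p)^{1/p}\leq m_X+\sigma_X(p)+C\sqrt{m_X\sigma_X(p)}\quad\mbox{ for }p\geq 1.
\end{equation}
\end{thm}

In particular the ratio of the strong and the weak moment tends to one as $\sigma_X(p)/m_X\to\infty$, uniformly
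over all dimensions, norms and log-concave laws. In the example of \cite{Zh} the difference of the two moments
grows only logarithmically, so one might expect that the mixed term can be reduced. It cannot.

\begin{prop}
\label{prop:sharp}
For every $M>0$ there exist a log-concave vector $X$, a norm and $p\geq 1$ such that
$\sigma_X(p)\geq Mm_X>0$ and
\[
(\Ex\|X\|^p)^{1/p}\geq m_X+\sigma_X(p)+c\sqrt{m_X\sigma_X(p)}.
\]
\end{prop}

Our last result concerns vectors with polynomial tails. Let $r>0$. By a theorem of Borell \cite{Bo2}, a vector
with a full dimensional support in $\er^n$ is $(-1/r)$-concave iff it has a density $g^{-n-r}$, where
$g\colon\er^n\to(0,\infty]$ is convex. The Paouris inequality was extended to such vectors in \cite{AGL}. We
extend it further to all norms.

\begin{thm}
\label{thm:convex}
Let $r\geq 2$ and let $X$ be a $(-1/r)$-concave vector with a full dimensional support in $\er^n$. Then for
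every norm on $\er^n$,
\[
(\Ex\|X\|^p)^{1/p}\leq C(m_X+\sigma_X(p))\quad\mbox{ for }1\leq p\leq r/2.
\]
\end{thm}

The proofs of Theorems \ref{thm:conc} and \ref{thm:one} rest on Zhang's inequality between information budgets,
Lemma \ref{lem:budget} below. In \cite{Zh} it is summed along an arithmetic progression. For Theorem
\ref{thm:conc} we sum it along the squares, in both directions, and use the weak moments at every scale. For
Theorem \ref{thm:one} we measure entropy against the conditioned law instead of the law of $X$.
Theorem \ref{thm:convex} is reduced to \eqref{eq:Zhang} by the classical passage from a convex function to its
perspective.

\begin{rem}
Theorem \ref{thm:conc} is not sharp when the weak moments grow faster than $\sqrt{p}$. For the $\ell_\infty^n$-norm
of a vector with independent symmetric exponential coordinates, $\Phi_X(2)$ is of order $\sqrt{\log n}$, while
the variance of the norm is bounded. We do not know how to remove this loss, or the logarithm in
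\eqref{eq:growth}.
\end{rem}

\section{Proofs}

We begin with the notation. The value of $C$ may change from line to line, and $\|Z\|_p=(\Ex|Z|^p)^{1/p}$ for a
real random variable $Z$. The law of $X$ is denoted by $\mu$, and we write $m$ and $\sigma(p)$ for $m_X$ and
$\sigma_X(p)$. We exclude the trivial case $m=0$. By $H(\nu|\mu)$ we denote the relative entropy and by
$I(L;W)$ the mutual information.

We will use three standard facts. First, for a log-concave vector $Y$ and a seminorm $N$,
\begin{equation}
\label{eq:Borell}
\|N(Y)\|_p\leq C_1\frac{p}{q}\|N(Y)\|_q\quad\mbox{ for }p\geq q\geq 1/2,
\end{equation}
where $C_1\geq 1$. For $q\geq 1$ this is \cite[Theorem 2.4.6]{BGVV}, and the range $1/2\leq q<1$ follows by
H\"older's inequality. Second, for probability measures $P,Q$ and a nonnegative function $u$,
\begin{equation}
\label{eq:Gibbs}
\int u\,dP\leq H(P|Q)+\log\int e^u\,dQ.
\end{equation}
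Third, entropy is displacement convex \cite{Mc}. Namely, let $P_0,P_1$ have bounded densities with respect to
the log-concave measure $\mu$, and let $(W_0,W_1)$ be their optimal coupling for a quadratic cost. Then for
$\theta\in(0,1)$ the law $P_\theta$ of $(1-\theta)W_0+\theta W_1$ satisfies
\begin{equation}
\label{eq:McCann}
H(P_\theta|\mu)\leq(1-\theta)H(P_0|\mu)+\theta H(P_1|\mu).
\end{equation}

Fix $\varphi_1,\ldots,\varphi_k\in F^*$ of norm at most one and a probability measure $\rho$ on $\{1,\ldots,k\}$.
For a probability measure $\nu$ with a bounded density with respect to $\mu$ put, following \cite{Zh},
\[
R_\nu(h):=\sup\{\Ex\varphi_L(W)\colon\ W\sim\nu,\ L\sim\rho,\ I(L;W)\leq h\},\qquad h\geq 0.
\]
The function $R_\nu$ is nondecreasing. It is concave, because mutual information is convex on the set of
couplings with fixed marginals. For $h\geq\log k$ it takes a constant value $R_\nu(\infty)$.
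If $P_i$ is the law of $W$ given $L=i$, then by the chain rule
\begin{equation}
\label{eq:chain}
\sum_i\rho(i)H(P_i|\mu)=H(\mathrm{Law}(L,W)|\rho\otimes\mu)=I(L;W)+H(\nu|\mu).
\end{equation}

The following lemma is the first part of \cite[Proposition 2.2]{Zh}. It is stated there for compactly supported
$\mu$, so we repeat Zhang's short argument.

\begin{lem}
\label{lem:budget}
Suppose that $H(\nu|\mu)\leq D$. Let $a,b\geq 0$, $\theta\in(0,1)$ and $\eta=(1-\theta)a+\theta(b+D)$. Then
\[
(1-\theta)R_\mu(a)+\theta R_\nu(b)\leq(1-\theta)R_\mu(\eta)+\theta R_\nu(\eta).
\]
\end{lem}

\begin{proof}
Take $L\sim\rho$, $W_0\sim\mu$ and $W_1\sim\nu$ with $I(L;W_0)\leq a$ and $I(L;W_1)\leq b$. Conditionally on $L$,
couple $W_0$ and $W_1$ optimally, and put $Z=(1-\theta)W_0+\theta W_1$. By \eqref{eq:McCann} and \eqref{eq:chain}
we have $I(L;Z)\leq\eta$. Draw $L'$ from the conditional law of $L$ given $Z$, independently of everything else.
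Then $(L',Z)$ is distributed as $(L,Z)$, and $I(L';W_j)\leq I(L';Z)\leq\eta$ by data processing. Hence
\[
(1-\theta)\Ex\varphi_L(W_0)+\theta\Ex\varphi_L(W_1)=\Ex\varphi_L(Z)=\Ex\varphi_{L'}(Z)
\leq(1-\theta)R_\mu(\eta)+\theta R_\nu(\eta).\qedhere
\]
\end{proof}

Weak moments enter through the next lemma.

\begin{lem}
\label{lem:linear}
If $q\geq 1$ and $h+H(\nu|\mu)\leq q$, then $|R_\nu(h)|\leq C\sigma(q)$.
\end{lem}

\begin{proof}
Let $\lambda=q/(2eC_1\sigma(q))$. Expand the exponential and use \eqref{eq:Borell} for the moments of order
larger than $q$. This gives
\[
\Ex e^{\lambda|\varphi_i(X)|}\leq e^{\lambda\sigma(q)}+\sum_{j>q}\frac{(j/2e)^j}{j!}\leq e^q+1\leq e^{2q}.
\]
If $W\sim\nu$, $L\sim\rho$ and $I(L;W)\leq h$, then \eqref{eq:Gibbs} and \eqref{eq:chain} yield
$\lambda\Ex|\varphi_L(W)|\leq 3q$.
\end{proof}

The main step towards Theorem \ref{thm:conc} is the following estimate.

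\begin{prop}
\label{prop:entropy}
Let $X$ and $f$ be as in Theorem \ref{thm:conc}, and let $\nu$ have a bounded density with respect to $\mu$. If
$p\geq 1$ and $H(\nu|\mu)\leq p$, then
\[
\left|\int f\,d\nu-\int f\,d\mu\right|\leq C_2\Phi_X(p).
\]
\end{prop}

\begin{proof}
By monotone convergence we may assume that $f=\max_{i\leq k}(\varphi_i+c_i)$, where $\|\varphi_i\|_*\leq 1$ and
$c_i\in\er$. Label the measures $\mu$ and $\nu$ as $\nu_0$ and $\nu_1$ so that $\int f\,d\nu_1\geq\int f\,d\nu_0$.
Let $\rho$ be the law under $\nu_1$ of the smallest index attaining the maximum, and write $R_j$ for $R_{\nu_j}$.
With $\bar c=\sum_i\rho(i)c_i$ we have $\int f\,d\nu_1=R_1(\infty)+\bar c$ and $\int f\,d\nu_0\geq R_0(\infty)+\bar c$.
Therefore
\begin{equation}
\label{eq:reduce}
0\leq\int f\,d\nu_1-\int f\,d\nu_0\leq R_1(\infty)-R_0(\infty).
\end{equation}
Clearly $R_\mu(\infty)\leq m$, so \eqref{eq:reduce} gives $R_0(\infty)\leq m$ under either labelling. Together
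with Lemma \ref{lem:linear} and \eqref{eq:Borell} this shows that
\begin{equation}
\label{eq:Rbounds}
|R_0(h)|,|R_1(h)|\leq C\sigma(h)\quad\mbox{ and }\quad R_0(h)\leq C\min\{\sigma(h),m\}\qquad\mbox{ for }h\geq p.
\end{equation}

For $\theta=1/2$ the conclusion of Lemma \ref{lem:budget} is symmetric in the two measures. We apply it with
$D=p$, giving the budget $\eta+l$ to $\nu_1$ and the budget $\eta-l-p$ to $\nu_0$. It follows that
\begin{equation}
\label{eq:step}
R_1(\eta+l)-R_1(\eta)\leq R_0(\eta)-R_0(\eta-l-p)\quad\mbox{ for }l\geq 0,\ \eta\geq l+p.
\end{equation}

Put $h_j:=j^2p$ and $d_j:=R_0(h_j)-R_0(h_{j-1})$. For $j\geq 3$ take $\eta=h_j$ and $l=h_{j+1}-h_j$ in
\eqref{eq:step}. Then $\eta-l-p=h_{j-1}-3p\geq h_{j-2}$. Since $R_0$ is concave and
$h_{j-1}-h_{j-2}=(2j-3)p$, we obtain
\[
R_1(h_{j+1})-R_1(h_j)\leq d_j+R_0(h_{j-1})-R_0(h_{j-1}-3p)\leq d_j+\frac{3}{2j-3}\,d_{j-1}.
\]
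Summing over $j\geq 3$ and then summing by parts we get
\begin{align*}
R_1(\infty)-R_1(h_3)&\leq R_0(\infty)-R_0(h_2)+\sum_{i\geq 2}\frac{3d_i}{2i-1}
\\
&=R_0(\infty)-R_0(h_2)-R_0(h_1)+\sum_{i\geq 2}\frac{6R_0(h_i)}{4i^2-1}.
\end{align*}
Hence \eqref{eq:Rbounds} and \eqref{eq:Borell} imply
\begin{align*}
R_1(\infty)-R_0(\infty)&\leq C\sigma(p)+C\sum_{i\geq 2}\frac{\min\{\sigma(i^2p),m\}}{i^2}
\\
&\leq C\sigma(p)+C\int_2^\infty\frac{\min\{\sigma(u^2p),m\}}{u^2}\,du.
\end{align*}
The substitution $q=u^2p$ shows that the last expression is at most $C\Phi_X(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
If $\mu(A)\geq e^{-q}$, then $\nu=\mu(\cdot|A)$ has a bounded density and $H(\nu|\mu)\leq q$. Apply Proposition
\ref{prop:entropy} to the sets $A=\{\pm(f-\Ex f(X))>C_2\Phi_X(q)\}$. It shows that neither of them can have
measure $e^{-q}$ or more, so
\[
\Pr\left(|f(X)-\Ex f(X)|>C_2\Phi_X(q)\right)\leq 2e^{-q}\quad\mbox{ for }q\geq 1.
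\]
By \eqref{eq:Borell} we have $\Phi_X(up)\leq C_1u\Phi_X(p)$ for $u\geq 1$. Thus
\[
\Pr\left(|f(X)-\Ex f(X)|>C_1C_2u\Phi_X(p)\right)\leq 2e^{-up}\quad\mbox{ for }u\geq 1,
\]
and the assertion follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
We start with \eqref{eq:tail}. It is enough to show that
\begin{equation}
\label{eq:aim}
\Pr\left(\|X\|>t+8\sqrt{mt}+38m\right)\leq e^{-h}:=\sup_{\|\varphi\|_*\leq 1}\Pr(\varphi(X)>t)
\quad\mbox{ for }t\geq 4m.
\end{equation}
Indeed, for $t=4m$ the threshold on the left equals $58m$, which also covers $t<4m$. If $h=\infty$, then
$\|X\|\leq t$ almost surely, so we assume that $h<\infty$. By Markov's inequality $h\geq\log 4$.

Let $\|\varphi\|_*\leq 1$. The function $S(x):=\Pr(\varphi(X)>x)$ is log-concave and $S(-2m)\geq 1/2$.
Suppose that $t_0\geq 4m$, $h_0\geq\log 4$ and $S(t_0)\leq e^{-h_0}$. Then
$(h_0-\log 2)/(t_0+2m)\geq h_0/(3t_0)$, and the concavity of $\log S$ gives
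\begin{equation}
\label{eq:slope}
S(t_0+y)\leq\exp\left(-h_0-\frac{h_0y}{3t_0}\right)\quad\mbox{ for }y\geq 0.
\end{equation}
The choice $t_0=4m$, $h_0=\log 4$ yields
\begin{equation}
\label{eq:hlarge}
h\geq\frac{t\log 2}{6m}.
\end{equation}
The choice $t_0=t$, $h_0=h$ yields, for $\lambda:=h/(6t)$,
\begin{equation}
\label{eq:excess}
\Ex\left(e^{\lambda(\varphi(X)-t)_+}-1\right)=\int_0^\infty\lambda e^{\lambda y}S(t+y)\,dy\leq e^{-h}.
\end{equation}

Suppose now that $A:=\{x\colon\|x\|>u\}$ satisfies $\mu(A)>e^{-h}$, and put $\nu=\mu(\cdot|A)$. Then
$H(\nu|\mu)\leq h$, and by \eqref{eq:excess},
\[
\int e^{\lambda(\varphi-t)_+}\,d\nu\leq 2\quad\mbox{ whenever }\|\varphi\|_*\leq 1.
\]
Let $f=\max_{i\leq k}\varphi_i$ with $\|\varphi_i\|_*\leq 1$, and let $\rho$ be the law under $\nu$ of the
smallest maximizing index, so that $\int f\,d\nu=R_\nu(\infty)$. We apply \eqref{eq:Gibbs} with the reference
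measure $\rho\otimes\nu$ and the function $(i,x)\mapsto\lambda(\varphi_i(x)-t)_+$. This gives
\begin{equation}
\label{eq:low}
R_\nu(\delta)\leq t+\frac{\delta+\log 2}{\lambda}\quad\mbox{ for }\delta>0.
\end{equation}

Large budgets are treated as in \cite{Zh}. Use Lemma \ref{lem:budget} with $D=h$, $a=j\delta$,
$b=(j+2)\delta$ and $\theta=\delta/(2\delta+h)$. Then $\eta=(j+1)\delta$, and
\[
R_\nu((j+2)\delta)-R_\nu((j+1)\delta)\leq\left(1+\frac h\delta\right)\big(R_\mu((j+1)\delta)-R_\mu(j\delta)\big).
\]
We sum over $j\geq 0$ and note that $R_\mu(\infty)-R_\mu(0)\leq 2m$. Combined with \eqref{eq:low} this gives
\[
\int f\,d\nu\leq t+\frac{6t(\delta+\log 2)}{h}+2m\left(1+\frac h\delta\right).
\]
For $\delta=h\sqrt{m/t}$ the right-hand side is at most $t+8\sqrt{mt}+38m$, by \eqref{eq:hlarge}. Letting $f$
increase to the norm we obtain
\[
u<\int\|x\|\,d\nu(x)\leq t+8\sqrt{mt}+38m.
\]
This proves \eqref{eq:aim}.

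We pass to \eqref{eq:one} and write $\sigma=\sigma(p)$. If $\sigma\leq m$, then \eqref{eq:one} follows from
\eqref{eq:Zhang}, so assume that $\sigma\geq m$. The right-hand side of \eqref{eq:tail} is nonincreasing and
right-continuous in $t$, so it equals $\Pr(T>t)$ for a nonnegative random variable $T$. By \eqref{eq:tail} and
Minkowski's inequality in $L_{2p}$,
\begin{equation}
\label{eq:roots}
(\Ex\|X\|^p)^{1/(2p)}\leq\|T\|_p^{1/2}+8\sqrt m.
\end{equation}
Chebyshev's inequality and \eqref{eq:Borell} give
\[
\Pr(T>t)\leq\min\left\{1,(\sigma/t)^p,(2C_1\sigma/t)^{2p}\right\}.
\]
We use these three bounds on $[0,\sigma]$, $[\sigma,4C_1^2\sigma]$ and $[4C_1^2\sigma,\infty)$ respectively, and
get $\Ex T^p\leq\sigma^p(2+p\log(4C_1^2))$. Since $\sigma\leq C_1pm$, it follows that
\[
\|T\|_p^{1/2}\leq\sqrt\sigma\left(1+\frac{C\log(2p)}{p}\right)\leq\sqrt\sigma+C\sqrt m.
\]
We insert this into \eqref{eq:roots}, square, and use $m\leq\sqrt{m\sigma}$.
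\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $j$ be a large integer and put $k=j^2$, $p=j^3$ and $\varepsilon=1/(6j)$. Let $\xi$ have the density
$s^ke^{-s}/k!$ on $(0,\infty)$, and let $U$ be uniform on $[-1,1]^k$ and independent of $\xi$. The density of
$(\xi,\xi U)$ is proportional to $e^{-s}\ind_{\{\max_i|y_i|\leq s\}}$, so
\[
X:=(\xi-k,\xi U)
\]
is log-concave. We equip $\er\times\er^k$ with the norm
\[
\|(x_0,y)\|:=|x_0|+\frac{\varepsilon}{k}\sum_{i=1}^k|y_i|.
\]
Then $m\leq\sqrt{k+2}+\varepsilon(k+1)/2\leq 2j$. Put $a=\|\xi-k\|_p$ and $b=\|\xi\|_p$. Since
$b^p=(k+p)!/k!$, we have $p/e\leq b\leq 2p$. Hence for large $j$,
\[
b/2\leq a\leq 3p\quad\mbox{ and }\quad a\geq 2k.
\]

Observe that
\[
\Ex(\|X\|\,|\,\xi)=|\xi-k|+\frac{\varepsilon\xi}{2}\geq\left(1+\frac\varepsilon2\right)|\xi-k|-\frac{\varepsilon k}{2}.
\]
Therefore, by Jensen's inequality,
\begin{equation}
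\label{eq:strong}
(\Ex\|X\|^p)^{1/p}\geq\left(1+\frac\varepsilon2\right)a-\frac{\varepsilon k}{2}\geq\left(1+\frac\varepsilon4\right)a.
\end{equation}

If $\|\varphi\|_*\leq 1$, then $|\varphi(X)|\leq|\xi-k|+\varepsilon\xi|W|$, where $W=k^{-1}\sum_it_iU_i$ for some
$t_i\in[-1,1]$. We have $\Ex e^{u|W|}\leq 2e^{u^2/(6k)}$ for $u\geq 0$. Minkowski's inequality, applied
conditionally on $U$, gives
\[
\Ex|\varphi(X)|^p\leq\Ex(a+\varepsilon b|W|)^p\leq a^p\,\Ex e^{2p\varepsilon|W|}
\leq 2a^p\exp\left(\frac{2p^2\varepsilon^2}{3k}\right)=2a^pe^{p\varepsilon/9}.
\]
The functional $x_0$ has norm one. Thus for large $j$,
\begin{equation}
\label{eq:weak}
a\leq\sigma(p)\leq\left(1+\frac\varepsilon8\right)a.
\end{equation}
By \eqref{eq:strong} and \eqref{eq:weak} the strong moment exceeds $\sigma(p)$ by at least
$\varepsilon a/8\geq cj^2$. On the other hand $m\leq 2j$, $\sqrt{m\sigma(p)}\leq 3j^2$ and $\sigma(p)/m\geq cj^2$.
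It remains to take $j$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $g^{-n-r}$ be the density of $X$. Let $(Y,\xi)$ be a vector in $\er^n\times(0,\infty)$ with a density
proportional to
\[
s^{r-1}\exp(-sg(y/s)).
\]
The function $(y,s)\mapsto sg(y/s)$ is convex and $r\geq 1$, so $(Y,\xi)$ and $Y$ are log-concave. The density
of $Y/\xi$ is proportional to $\int_0^\infty s^{n+r-1}e^{-sg(x)}\,ds$, that is, to $g(x)^{-n-r}$. Hence we may
assume that $X=Y/\xi$.

By Pr\'ekopa's theorem the density of $\xi$ has the form $s^{r-1}u(s)$ with $u$ log-concave. A theorem of Borell
\cite{Bo1} states that in this case $q\mapsto\Ex\xi^q/\Gamma(r+q)$ is log-concave on $(-r,\infty)$. Put
$a=\Ex\xi$. Comparing with the values at $q=0$ and $q=1$ we get
\[
\Ex\xi^q\leq\left(\frac ar\right)^q\frac{\Gamma(r+q)}{\Gamma(r)}\quad\mbox{ for }q\in(-r,0]\cup[1,\infty).
\]
Since $\log x-1/x\leq(\log\Gamma)'(x)\leq\log x$ for $x>0$, this implies
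\begin{equation}
\label{eq:xi}
\|\xi\|_q\leq 2a\quad\mbox{ for }1\leq q\leq r,\qquad
\|1/\xi\|_q\leq\frac{r\,e^{1/(r-q)}}{a(r-q)}\leq\frac{4e^2}{a}\quad\mbox{ for }0<q\leq\frac{3r}{4}.
\end{equation}

Let $N$ be a seminorm and $1\leq q\leq r$. By \eqref{eq:Borell}, the Cauchy--Schwarz inequality and
\eqref{eq:xi},
\[
\|N(Y)\|_{3q}\leq C\|N(Y)\|_{q/2}\leq C\|\xi\|_q\|N(X)\|_q\leq Ca\|N(X)\|_q.
\]
In particular $m_Y\leq Cam_X$ and $\sigma_Y(3p)\leq Ca\sigma_X(p)$. Finally, H\"older's inequality, \eqref{eq:xi}
and \eqref{eq:Zhang} applied to $Y$ yield
\[
(\Ex\|X\|^p)^{1/p}\leq\|1/\xi\|_{3p/2}(\Ex\|Y\|^{3p})^{1/(3p)}\leq\frac Ca\left(m_Y+\sigma_Y(3p)\right)
\leq C(m_X+\sigma_X(p)).\qedhere
\]
\end{proof}

\end{document}
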